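\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Generalized Hamming metrics]
{Generalized Hamming metrics and Shtern's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Shtern, Megrelishvili found a reflexively
representable topological group whose unitary representations do not
separate points. We give a short proof that such a group exists. Our
example is a countable rational vector space with a weighted Hamming
metric. A counting argument shows that all its weakly continuous unitary
representations are trivial. No nonembedding theorem and no earlier
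counterexample is used.
\end{abstract}

\maketitle

\section{Groups of Hamming type}

The classical Hamming length of a vector is the number of basis vectors
needed to express it. We replace the basis by a redundant system in
general position, as in the theory of maximum distance separable codes,
and we count its members with weights.

Let $G$ be the additive group of finitely supported sequences of rational
numbers. For $n\ge 1$ let $E_n\subset G$ be the subspace of sequences
supported on the first $2^n$ coordinates. All spans in $G$ are taken
over $\Q$.

We construct sets $A_n\subset E_n$ with $\#A_n=2^{n+1}$, choosing one
vector at a time, first those of $A_1$, then those of $A_2$, and so on.
There is a single rule:
\begin{quote}
\emph{a new element of $A_n$ must lie outside every proper subspace of
$E_n$ spanned by some of the previously chosen vectors.}
\end{quote}
The choice is possible because a vector space over $\Q$ is not a finite
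union of proper subspaces. Since $\dim E_n\ge 2$, the chosen vectors are
distinct. Put $A:=\bigcup_n A_n$. Give each $a\in A_n$ the \emph{weight}
$w(a):=2^{-n}$, and write $w(S):=\sum_{a\in S}w(a)$ for finite
$S\subset A$.

\begin{lemma}\label{indep}
Every finite set $S\subset A$ with $w(S)\le 1$ is linearly independent.
In particular, any $2^n$ elements of $A_n$ span $E_n$.
\end{lemma}

\begin{proof}
If $S$ is dependent, then some $a\in S$, say $a\in A_n$, lies in the span
of the elements of $S$ chosen before it. By the rule, these elements span
all of $E_n$. So there are at least $2^n$ of them, each of weight at
least $2^{-n}$. Counting $a$ as well, we get $w(S)>1$.
\end{proof}

\begin{defin}\label{length}
The \emph{length} of $g\in G$ is
$$
|g|:=\inf\{w(S):\ S\subset A \text{ is finite and } g\in\spn S\}.
$$
\end{defin}

By Lemma \ref{indep} the length is at most $1$. Clearly $|0|=0$,
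$|-g|=|g|$ and $|g+h|\le|g|+|h|$. Hence the invariant pseudometric
$|g-h|$ makes $G$ a topological group. Note that the whole line through a
point of $A_n$ is small:
\begin{equation}\label{lines}
|ta|\le 2^{-n}\qquad (a\in A_n,\ t\in\Q).
\end{equation}

\section{Small balls}

Near zero the length does not detect the linear relations in $A$. It is
therefore an ordinary weighted Hamming length there, and the usual
embedding of Hamming spaces into Hilbert space applies. Put
$$
U:=\{x\in G:\ |x|<1/4\}.
$$

\begin{lemma}\label{local}
There is a map $u$ from $U$ into a real Hilbert space such that $u(0)=0$
and
$$
|x-y|=\|u(x)-u(y)\|^2\qquad (x,y\in U).
$$
Moreover, $|x|>0$ for $x\neq 0$, so $G$ is metrizable.
\end{lemma}

\begin{proof}
For each $x\in U$ fix a finite expansion $x=\sum_{a\in A}x_a a$ whose
support has weight less than $1/4$, taking the zero expansion for $x=0$.
Given $x,y\in U$, let $D:=\{a: x_a\ne y_a\}$. Then $w(D)<1/2$ and
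$x-y\in\spn D$. Suppose that $x-y\in\spn S$ with $w(S)<w(D)$. By
Lemma \ref{indep} the set $S\cup D$ is independent, so comparing
coefficients gives $D\subseteq S$, which is impossible. Therefore
$|x-y|=w(D)$. Taking $y=0$, we see that only $0$ has length zero.

Now let $(e_{a,t})$ be the standard orthonormal basis of
$\ell_2(A\times\Q)$ and define, by a finite sum,
$$
u(x):=\sum_{a\in A}\sqrt{w(a)/2}\,\bigl(e_{a,x_a}-e_{a,0}\bigr).
$$
Then $\|u(x)-u(y)\|^2=w(D)=|x-y|$.
\end{proof}

\section{An application: Megrelishvili's theorem}

For a Banach space $X$ we write $Is(X)$ for its group of surjective
linear isometries. Shtern \cite{Sh} asked whether a topological group
with sufficiently many isometric representations in reflexive spaces must
have sufficiently many unitary representations. The negative answer is
due to Megrelishvili \cite[Theorem 3.1]{MeH}.

\begin{thm}\label{main}
Some topological group $G$ has both of the following properties.
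\begin{itemize}
\item[(a)] Its weakly continuous unitary representations in Hilbert
spaces fail to separate its points.
\item[(b)] For some reflexive Banach space $X$, it embeds as a
topological group into $Is(X)$, taken with either the strong or the weak
operator topology.
\end{itemize}
\end{thm}

The example in \cite{MeH} is the Heisenberg group over $L_4[0,1]$. There,
a theorem on relatively minimal subgroups reduces (a) to the fact that
$L_4[0,1]$ does not embed into a unitary group \cite{MeR}, which in turn
comes from the theory of uniform embeddings into Hilbert space
\cite{AMM}. Glasner and Weiss \cite[Section 4]{GW} later gave an abelian
example, a quotient of $\ell_4$ by a discrete subgroup. For (a) they
quote Banaszczyk's theorem \cite[Theorem 5.1]{Ba}, by which this quotient
has no nontrivial continuous unitary representation.

We prove the theorem for the group $G$ of Section 1. As in \cite{GW}, all
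unitary representations turn out to be trivial, but now this follows
directly from Lemma \ref{indep}. Two earlier ideas are behind the
example. Our $G$ is a weighted Hamming group divided by the discrete
subgroup of linear relations in $A$, and the use of discrete subgroups to
destroy unitary representations is Banaszczyk's. The count in the next
proof is a form of the spectral gap argument that Khot and Naor
\cite[Section 3.1]{KN} applied to quotients of the Hamming cube by linear
codes.

We begin with (a).

\begin{lemma}\label{trivial}
Every weakly continuous unitary representation $\pi$ of $G$ in a Hilbert
space $H$ is trivial.
\end{lemma}

\begin{proof}
Fix $v\in H$ and $g\in G$. The identity
$\|\pi(x)v-v\|^2=2\operatorname{Re}\langle v-\pi(x)v,v\rangle$ and weak
continuity give
$$
\varepsilon_n:=\sup\{\|\pi(x)v-v\|:\ |x|\le 2^{-n}\}\longrightarrow 0.
$$
Take any $n$ with $g\in E_n$. For $a\in A_n$ let $P_a$ be the orthogonal
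projection onto the vectors fixed by $\pi(\Q a)$. By \eqref{lines}, the
closed convex hull of $\pi(\Q a)v$ lies within distance $\varepsilon_n$
of $v$. Its unique element of least norm is fixed by $\pi(\Q a)$. Hence
$\|v-P_av\|\le\varepsilon_n$.

Since $G$ is abelian, each $P_a$ commutes with $\pi(G)$, and therefore
with each $P_b$. So we have the orthogonal decomposition
$$
v=\sum_{S\subseteq A_n}v_S,\qquad
v_S:=\prod_{a\in S}P_a\prod_{a\in A_n\setminus S}(I-P_a)\,v .
$$
The vector $v_S$ is fixed by $\pi(\spn S)$. By Lemma \ref{indep}, it is
fixed by $\pi(g)$ whenever $\#S\ge 2^n$. Let $v'$ be the sum of the
remaining $v_S$. For each of these $\#(A_n\setminus S)>2^n$, and so
$$
2^n\|v'\|^2\le\sum_{S\subseteq A_n}\#(A_n\setminus S)\,\|v_S\|^2
=\sum_{a\in A_n}\|v-P_av\|^2\le 2^{n+1}\varepsilon_n^2 .
$$
Thus $\|\pi(g)v-v\|=\|\pi(g)v'-v'\|\le 2\sqrt2\,\varepsilon_n$. Letting
$n\to\infty$, we obtain $\pi(g)v=v$.
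\end{proof}

For (b) we use three classical facts about real Banach spaces.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item {\rm(Eberlein, Krein, \v Smulian; \cite[V.6.1, V.6.4]{DS})}
If every sequence in a subset of a Banach space has a weakly convergent
subsequence, then this subset and its convex hull are relatively weakly
compact.

\item {\rm(\cite[IV.6.4]{DS})}
For a compact Hausdorff space $K$, a sequence in $C(K)$ converges weakly
to $f\in C(K)$ if and only if it is bounded and converges pointwise to
$f$. In particular, taking positive parts preserves weak convergence of
sequences in $\ell_\infty(Z)=C(\beta Z)$, for any discrete set $Z$.

\item {\rm(Davis, Figiel, Johnson, Pe\l czy\'nski; \cite[Lemma 1]{DFJP})}
Let $Y$ be a Banach space with unit ball $B$, and let $W\subset Y$ be
nonempty, convex, symmetric and relatively weakly compact. Let
$\|\cdot\|_k$ be the Minkowski functional of $2^kW+2^{-k}B$. Then
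$$
X:=\Bigl\{f\in Y:\ \|f\|_X^2:=\sum_{k\ge1}\|f\|_k^2<\infty\Bigr\}
$$
is a reflexive Banach space containing $W$, and the inclusion $X\to Y$ is
continuous.
\end{enumerate}
\end{fact}

Put $r:=1/12$ and consider the bump functions
$$
\phi_g(x):=\max\{0,\ r-|x-g|\}\qquad (g,x\in G).
$$
The next lemma says that $\phi_0$ is weakly almost periodic. The idea of
truncating the metric, so that this becomes a question about one small
ball, appears in \cite[Section 4]{GW}.

\begin{lemma}\label{wap}
Every sequence $(\phi_{g_n})$ has a weakly convergent subsequence in
$\ell_\infty(G)$.
\end{lemma}

\begin{proof}
After passing to a subsequence, either $|g_n-g_m|\ge 2r$ for all
$n\ne m$, or all the $g_n$ lie in one open ball of radius $2r$.

In the first case the functions $\phi_{g_n}$ are nonzero on disjoint
sets. Hence $\sum_n|\mu(\phi_{g_n})|\le r\|\mu\|$ for every
$\mu\in\ell_\infty(G)^*$, and $\phi_{g_n}\to0$ weakly.

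In the second case we may translate and assume that $|g_n|<2r$. Then
every $\phi_{g_n}$ vanishes outside $U$. By Lemma \ref{local}, on $U$ it
is the positive part of
$$
\psi_n(x):=r-|x|-|g_n|+2\langle u(x),u(g_n)\rangle .
$$
The set $u(U)$ is bounded, so we may assume that $|g_n|$ converges and
that $u(g_n)$ converges weakly. The operator
$\xi\mapsto\langle u(\cdot),\xi\rangle$ into $\ell_\infty(U)$ is bounded,
hence weakly continuous. Thus $(\psi_n)$ converges weakly in
$\ell_\infty(U)$. By Fact \ref{facts}(2), so do the positive parts.
Extending them by zero to $G$ finishes the proof.
\end{proof}

It remains to pass from a weakly almost periodic function to a
representation. This step is standard and goes back to Shtern \cite{Sh}
and Megrelishvili \cite{MeR}. It is quoted in both \cite{MeH} and
\cite{GW}. We include the argument for completeness.

\begin{lemma}\label{refl}
There are a reflexive Banach space $X$ and a homomorphism $G\to Is(X)$
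which is a topological embedding for both the strong and the weak
operator topology.
\end{lemma}

\begin{proof}
Let $Y\subset\ell_\infty(G)$ be the closed subspace of uniformly
continuous functions, and let $W\subset Y$ be the convex hull of
$\{\pm\phi_g:g\in G\}$. By Lemma \ref{wap} and Fact \ref{facts}(1), $W$
is relatively weakly compact. Let $X$ be the reflexive space given by
Fact \ref{facts}(3).

The translations $(T_gf)(x):=f(x-g)$ preserve $W$ and $B$, hence each
$\|\cdot\|_k$. So $g\mapsto T_g$ is a homomorphism $G\to Is(X)$. For
$f\in X$ we have
$$
\|T_gf-f\|_k\le\min\{2^k\|T_gf-f\|_\infty,\ 2\|f\|_k\}.
$$
Since $f$ is uniformly continuous, dominated convergence gives
$\|T_gf-f\|_X\to0$ as $g\to0$. Thus the homomorphism is strongly
continuous.

Conversely, suppose that a net $T_{g_i}$ converges to $T_h$ in the weak
operator topology. Evaluation at $h$ is a continuous functional on $X$,
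so
$$
\max\{0,\ r-|h-g_i|\}=(T_{g_i}\phi_0)(h)\longrightarrow
(T_h\phi_0)(h)=r .
$$
Hence $g_i\to h$. So the homomorphism is injective, and its inverse is
continuous for the weak, and therefore also for the strong, operator
topology.
\end{proof}

Since $G\ne\{0\}$, Lemma \ref{trivial} gives (a), and Lemma \ref{refl}
gives (b). This proves Theorem \ref{main}, with a group that is
countable, abelian and metrizable.

\end{document}
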